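\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\prob}[1]{\textsf{#1}}
\newcommand{\area}{\mathsf{Area}}
\newcommand{\val}{\mathsf{Value}}

\title{Maximum rectilinear convex subsets by a single sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in the plane, Gonz\'alez-Aguilar et al.\ showed how to find, in $O(n^3)$ time and $O(n^2)$ space, a subset whose rectilinear convex hull (1) has maximum size, (2) is empty and has maximum size, (3) is empty and has maximum area, or (4) has maximum weight. We give a short proof of all four results at once. A hull is described by two unimodal sequences, which can be recognized from left to right, and each problem becomes a longest-path problem in the same layered graph.

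The same description also lowers the running time for problem (1) to $O(n^2\log n)$.
\end{abstract}

\section{Introduction}

Large convex subsets of a planar point set have been studied since the work of Erd\H{o}s and Szekeres~\cite{ES}. Cubic-time algorithms were given by Chv\'atal and Klincsek~\cite{CK} for the largest convex subset, by Avis and Rappaport~\cite{AR} for the largest empty one, and by Bautista-Santiago et al.~\cite{BS} for the convex hull of maximum weight.

This paper concerns the rectilinear versions of these questions. The \emph{rectilinear convex hull} $RCH(S)$ of a finite set $S$, introduced by Ottmann et al.~\cite{OSW}, is what remains of the plane after removing every open axis-parallel quadrant that misses $S$. It need not be connected, and it may have isolated points. Its \emph{size} is the number of points of $S$ on its boundary. Fix a set $P$ of $n$ points, and call a hull \emph{empty} if no point of $P$ lies in its interior. Gonz\'alez-Aguilar et al.~\cite{GA} posed four problems, each asking for a subset $S\subseteq P$.

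\medskip
\noindent\prob{MaxRCH}: Maximize the size of $RCH(S)$.

\noindent\prob{MaxEmptyRCH}: Maximize the size of $RCH(S)$, subject to $RCH(S)$ being empty.

\noindent\prob{MaxAreaRCH}: Maximize the area of $RCH(S)$, subject to $RCH(S)$ being empty.

\noindent\prob{MaxWeightRCH}: For weights $w\colon P\to\mathbb{R}$, maximize the total weight of $P\cap RCH(S)$.
\medskip

Their main result is that each problem can be solved in $O(n^3)$ time and $O(n^2)$ space, and we know of no other proof of it. They tabulate optimal staircases, extend these to triple staircases by a five-case recurrence with an auxiliary table, and join two triple staircases along a four-point separator, possibly after a reflection. The three stages are then adapted to each problem. Our proof uses one graph for all four problems, and it treats connected and disconnected hulls alike. It relies on no result of~\cite{GA}.

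The sweep itself is an old idea. Yoda et al.~\cite{Y} find a heaviest rectilinear convex region in a pixel grid column by column, remembering the two ends of the current column and the direction in which each end is moving. Convex polyominoes are counted in a similar way~\cite{BM}. The formula we use for the top of a hull is the folklore one for the least unimodal majorant of a sequence, and we recover the solution from lists with shared tails, as Hunt and Szymanski~\cite{HS} do for common subsequences. What we add is Lemma~\ref{lem:key}, a local test that accepts exactly the hulls of subsets of $P$.

Section~\ref{sec:notation} describes a hull by its vertical sections. Section~\ref{sec:sweep} maximizes a general objective in $O(n^3)$ time and $O(n^2)$ space, and Section~\ref{sec:four} obtains the four problems as special cases. This completes the proof. Section~\ref{sec:fast} is a supplement that solves \prob{MaxRCH} in $O(n^2\log n)$ time. Equivalently, it finds a longest subsequence of a permutation that forms a square permutation (see~\cite{D} for this class and~\cite{A} for problems of this kind). We are not aware of an earlier subcubic bound. The two older problems on polygons in a rectangular domain, which~\cite{GA} also revisits, are not considered here.

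\section{Some notation and definitions}\label{sec:notation}

As in~\cite{GA}, the points of $P$ have distinct $x$-coordinates and distinct $y$-coordinates. We sort them so that $p_i=(x_i,y_i)$ with $x_1<\dots<x_n$, and we call $y_i$ the \emph{height} of $p_i$. We set $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$. An interval $[\ell,u]$ with $\ell>u$ is empty, and $|I|$ is the length of an interval $I$.

An open quadrant containing a point $z$ contains a closed quadrant with apex $z$. Conversely, a closed quadrant that misses a finite set still misses it after being slightly enlarged. Hence
\begin{equation}\label{eq:quadrants}
z\in RCH(S)\iff\text{each of the four closed quadrants with apex $z$ meets $S$.}
\end{equation}

\begin{definition}
For $S\subseteq P$ and $0\le i\le n+1$, let
\[
a_i=\max\{y_j: p_j\in S,\ j\le i\},\qquad
b_i=\max\{y_j: p_j\in S,\ j\ge i\},\qquad
u_i=\min\{a_i,b_i\}.
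\]
Define $\ell_i$ in the same way with $\max$ and $\min$ exchanged, and let $I_i=[\ell_i,u_i]$. The pair of sequences $(u,\ell)$ is the \emph{profile} of $S$.
\end{definition}

Note that $a$ is nondecreasing and $b$ is nonincreasing. For example, if $S=P$ has heights $2,4,1,3,5$, then $I_1,\dots,I_5$ are $\{2\},[2,4],[1,4],[3,4],\{5\}$. The next lemma reads the hull off its profile.

\begin{lemma}\label{lem:sections}
Let $(u,\ell)$ be the profile of $S\subseteq P$.
\begin{itemize}
\item[(a)] The vertical section of $RCH(S)$ at abscissa $x$ is $I_i$ if $x=x_i$, is $I_i\cap I_{i+1}$ if $x_i<x<x_{i+1}$, and is empty if $x\notin[x_1,x_n]$.
\item[(b)] If $y_i\in\{\ell_i,u_i\}$, then $p_i\in S$, $\ell_i\le u_i$, and $p_i$ is on the boundary of $RCH(S)$. If $\ell_i<y_i<u_i$, then $p_i$ is in the interior of $RCH(S)$. Otherwise $p_i\notin RCH(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We use~\eqref{eq:quadrants}. The two upper quadrants at $(x_i,y)$ both meet $S$ exactly when $y\le\min\{a_i,b_i\}=u_i$. For $x_i<x<x_{i+1}$, the condition is $y\le\min\{a_i,b_{i+1}\}$. This bound equals $\min\{u_i,u_{i+1}\}$, because $a_i\le a_{i+1}$ and $b_{i+1}\le b_i$. The lower quadrants are symmetric. For $x\notin[x_1,x_n]$, some quadrant misses $P$.

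(b) If $y_i\in\{\ell_i,u_i\}$, then $y_i$ is the height of a point of $S$, and that point can only be $p_i$. So $p_i\in S\subseteq RCH(S)$. By (a), $p_i$ is an endpoint of the nonempty section $I_i$, and hence a boundary point. If $\ell_i<y_i<u_i$, then each closed quadrant at $p_i$ contains a point of $S$ other than $p_i$, which by general position is in the open quadrant. Thus~\eqref{eq:quadrants} holds for all $z$ near $p_i$. In the remaining case $y_i\notin I_i$.
\end{proof}

In particular, every point of $P$ on the boundary of $RCH(S)$ belongs to $S$. So the size of $RCH(S)$ is also the number of points of $P$ on its boundary.

\section{Rectilinear convex hull of maximum value}\label{sec:sweep}

Let $\alpha_i\in\mathbb{R}$ and $\beta_i\in\mathbb{R}\cup\{-\infty\}$, for $1\le i\le n$, and $\gamma\in\mathbb{R}$ be given. In this section we maximize
\[
\val(S)~=\sum_{p_i\text{ on the boundary of }RCH(S)}\alpha_i
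~+\sum_{p_i\text{ in the interior of }RCH(S)}\beta_i
~+~\gamma\cdot\area(RCH(S)).
\]
Let $c_i(u,\ell)$ be $\alpha_i$ if $y_i\in\{\ell,u\}$, $\beta_i$ if $\ell<y_i<u$, and $0$ otherwise. By Lemma~\ref{lem:sections},
\begin{equation}\label{eq:value}
\val(S)~=~\sum_{i=1}^{n}c_i(u_i,\ell_i)~+~\gamma\sum_{i=2}^{n}(x_i-x_{i-1})\,|I_{i-1}\cap I_i|.
\end{equation}
It therefore suffices to optimize over profiles. We first characterize them, then turn them into paths in a graph, and finally compute a best path.

\medskip
{\bf The first step:} We decide which pairs of sequences are profiles.

\begin{definition}
A sequence $u_0,\dots,u_{n+1}$ in $\mathbb{R}\cup\{-\infty\}$ is a \emph{roof} if:
\begin{itemize}
\item[(R1)] $u_0=u_{n+1}=-\infty$;
\item[(R2)] there are no $j<i<k$ with $u_j>u_i<u_k$, that is, $u$ never strictly increases after it has strictly decreased;
\item[(R3)] whenever $u_i>u_{i-1}$ or $u_i>u_{i+1}$, we have $u_i=y_i$.
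\end{itemize}
A \emph{floor} is defined in the same way, with the inequalities between terms reversed and $+\infty$ in place of $-\infty$. An index $i\in\{1,\dots,n\}$ is a \emph{contact} of a pair $(u,\ell)$ if $y_i\in\{\ell_i,u_i\}$. The pair is \emph{admissible} if $u$ is a roof, $\ell$ is a floor, and $\ell_i\le u_i$ at every contact $i$.
\end{definition}

Away from the contacts, the floor is allowed to pass above the roof. This is why disconnected hulls need no separate treatment.

\begin{lemma}\label{lem:key}
The profile of every $S\subseteq P$ is admissible. Conversely, every admissible pair is the profile of the set $\{p_i: i\text{ is a contact}\}$.
\end{lemma}

\begin{proof}
Let $(u,\ell)$ be the profile of $S$. Condition (R1) is clear. If $j<i<k$, then $a_i\ge a_j\ge u_j$ and $b_i\ge b_k\ge u_k$, so $u_i\ge\min\{u_j,u_k\}$. This is (R2). If $u_i>u_{i-1}$, then $a_i>a_{i-1}$, because $b_i\le b_{i-1}$. Hence $p_i\in S$ and $a_i=y_i\le b_i$, so $u_i=y_i$. The case $u_i>u_{i+1}$ is symmetric, and (R3) follows. Thus $u$ is a roof, and likewise $\ell$ is a floor. Lemma~\ref{lem:sections}(b) gives $\ell_i\le u_i$ at the contacts.

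Now let $(u,\ell)$ be admissible, let $S=\{p_i: i\text{ is a contact}\}$, and define $a$ and $b$ from $S$. By symmetry, it suffices to prove that $u_i=\min\{a_i,b_i\}$ for each $i$.

Every $p_j\in S$ has $y_j\le u_j$, since $y_j\in\{\ell_j,u_j\}$ and $\ell_j\le u_j$. By (R2), either $u_j\le u_i$ for all $j\le i$, or $u_j\le u_i$ for all $j\ge i$. So $a_i\le u_i$ or $b_i\le u_i$, that is, $\min\{a_i,b_i\}\le u_i$.

For the opposite inequality we may assume $u_i>-\infty$. Let $j\le i$ be the first index with $u_j\ge u_i$. By (R1) we have $j\ge1$, so $u_j>u_{j-1}$, and (R3) gives $u_j=y_j$. Hence $p_j\in S$ and $a_i\ge y_j\ge u_i$. The last index with the same property gives $b_i\ge u_i$.
\end{proof}

{\bf The second step:} A roof can be checked from left to right with one extra bit, which records whether it has already strictly decreased. A \emph{roof state} is a pair $(u,s)$ with $u\in\{y_1,\dots,y_n,-\infty\}$ and $s\in\{0,1\}$. A \emph{move} from state $(u,s)$ at index $i$ to state $(u',s')$ at an index $j>i$ has one of three forms:
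\begin{equation}\label{eq:moves}
\begin{array}{lll}
\text{stay:} & u'=u, & s'=s;\\
\text{rise:} & u<u'=y_j, & s'=s=0;\\
\text{drop:} & y_i=u>u', & s'=1.
\end{array}
\end{equation}
There is no rise to index $n+1$ and no drop from index $0$. In this section we only use $j=i+1$. The moves restate (R2) and (R3). So the sequences of moves that start in state $(-\infty,0)$ at index $0$ and end at height $-\infty$ at index $n+1$ correspond exactly to the roofs whose finite terms are heights of $P$. Floor states $(\ell,t)$ and floor moves are defined symmetrically.

We run the roof and the floor together in a layered graph $G$. A vertex $(i;u,s;\ell,t)$ of layer $i$ consists of a roof state and a floor state. For $1\le i\le n$, we call it a \emph{contact vertex} if $y_i\in\{\ell,u\}$, and we delete the contact vertices with $\ell>u$. Layer $0$ contains only the \emph{source} $(0;-\infty,0;+\infty,0)$. Layer $n+1$ contains only the four \emph{sinks} $(n+1;-\infty,s;+\infty,t)$. There is an arc from $(i-1;u,s;\ell,t)$ to $(i;u',s';\ell',t')$ if both the roof states and the floor states are related by a move. Its weight is
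\[
c_i(u',\ell')~+~\gamma\,(x_i-x_{i-1})\,\bigl|[\ell,u]\cap[\ell',u']\bigr|,
\]
where the second term is omitted for $i=1$, and the whole weight is $0$ for $i=n+1$.

By construction, the source--sink paths of $G$ correspond to the admissible pairs whose finite terms are heights of $P$. By Lemma~\ref{lem:key}, these are exactly the profiles. By~\eqref{eq:value}, the path of the profile of $S$ has weight $\val(S)$. Thus a heaviest path has weight $\max_S\val(S)$, and by Lemma~\ref{lem:key} its contacts form an optimal set.

\medskip
{\bf The third step:} It remains to find the contacts of a heaviest path without storing all of $G$.

\begin{theorem}\label{thm:value}
A subset $S\subseteq P$ that maximizes $\val(S)$ can be found in $O(n^3)$ time and $O(n^2)$ space.
\end{theorem}

\begin{proof}
In each of the three forms in~\eqref{eq:moves}, only one height can be chosen freely. So there are $O(n)$ roof moves and $O(n)$ floor moves between two consecutive indices. Hence each layer has $O(n^2)$ vertices and $O(n^2)$ incoming arcs, which can be listed with their weights in $O(n^2)$ time. We compute the weight of a heaviest path from the source to each vertex, one layer at a time, keeping only the last two layers. This takes $O(n^3)$ time and $O(n^2)$ space.

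With each vertex of finite weight we also keep a pointer to a linked list of the contacts on such a path. A contact vertex creates one new cell, holding its index and pointing to the list of its best predecessor. Any other vertex copies the pointer of its best predecessor. Cells are never changed or discarded. A layer has only $O(n)$ contact vertices, since one of their two heights is $y_i$. So $O(n^2)$ cells are created in total. We output the list of the best sink.
\end{proof}

The set $S=\emptyset$ has value $0$. To exclude it, use only the sinks with $s=1$, since a roof drops at some point exactly when $S\neq\emptyset$.

\section{Maximum size, area and weight}\label{sec:four}

The main result of~\cite{GA} now follows by choosing the parameters.

\begin{theorem}[Gonz\'alez-Aguilar et al.~\cite{GA}]\label{thm:main}
Each of \prob{MaxRCH}, \prob{MaxEmptyRCH}, \prob{MaxAreaRCH} and \prob{MaxWeightRCH} admits an algorithm that uses $O(n^3)$ time and $O(n^2)$ space.
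\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:value} with the following values.
\[
\begin{array}{l|ccc}
 & \alpha_i & \beta_i & \gamma\\ \hline
\prob{MaxRCH} & 1 & 0 & 0\\
\prob{MaxEmptyRCH} & 1 & -\infty & 0\\
\prob{MaxAreaRCH} & 0 & -\infty & 1\\
\prob{MaxWeightRCH} & w(p_i) & w(p_i) & 0
\end{array}
\]
In each row, $\val(S)$ is the objective of the problem if $S$ is feasible, and is $-\infty$ otherwise.
\end{proof}

\section{Maximum size in near-quadratic time}\label{sec:fast}

This section is not needed for Theorem~\ref{thm:main}. In \prob{MaxRCH} only the contacts contribute to the value, so a path can jump directly from one contact to the next.

Say that $S$ is in \emph{rectilinear convex position} if all its points are on the boundary of $RCH(S)$. By Lemmas~\ref{lem:sections} and~\ref{lem:key}, the points of any $S\subseteq P$ on the boundary of $RCH(S)$ form a set with the same profile as $S$, and hence with the same hull. So \prob{MaxRCH} asks for a largest subset of $P$ in rectilinear convex position.

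Let $H$ be the graph on the source, the sinks and the contact vertices of $G$, with the following arcs. A vertex of layer $i$ is joined to a vertex of any layer $j>i$ if both their roof states and their floor states are related by a move from index $i$ to index $j$.

\begin{lemma}\label{lem:skip}
Let $i_1<\dots<i_k$. The set $S=\{p_{i_1},\dots,p_{i_k}\}$ is in rectilinear convex position if and only if $H$ has a source--sink path whose inner vertices lie in exactly the layers $i_1,\dots,i_k$.
\end{lemma}

\begin{proof}
We apply Lemmas~\ref{lem:sections} and~\ref{lem:key} with $S$ in the role of $P$. The heights along such a path form an admissible pair for $S$ in which every index is a contact. (Lemma~\ref{lem:key} allows arbitrary real terms.) This pair is the profile of $S$, so every point of $S$ is on the boundary. Conversely, if every point of $S$ is on the boundary, then the profile of $S$ is admissible and every index is a contact. Its finite terms are heights of $S$, so it gives the required path.
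\end{proof}

\begin{theorem}\label{thm:fast}
\prob{MaxRCH} admits an algorithm that uses $O(n^2\log n)$ time and $O(n^2)$ space.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:skip}, we need a source--sink path of $H$ with the most arcs. For each of the $O(n^2)$ vertices, layer by layer, we compute the length of a longest path from the source and a best predecessor.

The \emph{type} of a vertex $(i;u,s;\ell,t)$ consists of $s$, $t$, and the truth values of $u=y_i$ and $\ell=y_i$, both false for the source. For each of the $16$ types we keep a table $F$, indexed by heights in sorted order. The entry $F[u,\ell]$ holds the largest length among the processed vertices of that type with heights $u$ and $\ell$, together with a vertex attaining it. Initially the source is entered with length $0$, and all other entries are $-\infty$. Each row and each column of $F$ is stored in a balanced binary tree of subtree maxima, which supports updates and range-maximum queries in $O(\log n)$ time. These structures take $O(n^2)$ space and $O(n^2)$ time to build.

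Let $z=(j;u',s';\ell',t')$ be a vertex of the next layer, with $j\le n$. By~\eqref{eq:moves}, whether an earlier vertex with heights $u,\ell$ has an arc to $z$ depends only on its type and on how $u$ compares with $u'$ and $\ell$ with $\ell'$. So a best predecessor of $z$ is found from $O(1)$ values of the form
\begin{equation}\label{eq:query}
\max\{F[u,\ell]~:~u\mathrel{R}u',\ \ell\mathrel{R'}\ell'\},\qquad R,R'\in\{<,=,>\}.
\end{equation}
Since $z$ is a contact vertex, $u'=y_j$ or $\ell'=y_j$. We handle all vertices with $u'=y_j$ together. For each type and each $R$, we compute the sequence $m(\ell)=\max\{F[u,\ell]:u\mathrel{R}y_j\}$ with $n+1$ range queries, and then its prefix and suffix maxima. Each value~\eqref{eq:query} can now be read off in constant time. The vertices with $\ell'=y_j$ are handled symmetrically. We then enter the $O(n)$ vertices of layer $j$ into the tables.

Each layer thus costs $O(n\log n)$ time. A final scan of all vertices finds the best predecessors of the sinks, and following predecessors from the best sink recovers $S$.
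\end{proof}

\section*{Summary of notation}

\begin{center}
\begin{tabular}{lll}
Notation & Meaning & Section\\ \hline
$a_i,\ b_i$ & Largest height in $S$ among indices $\le i$, and among indices $\ge i$ & \ref{sec:notation}\\
$I_i=[\ell_i,u_i]$ & Vertical section of $RCH(S)$ at $x_i$ & \ref{sec:notation}\\
$\alpha_i,\ \beta_i,\ \gamma$ & Value of a boundary point, an interior point, a unit of area & \ref{sec:sweep}\\
$s,\ t$ & Whether the roof has decreased, and the floor has increased & \ref{sec:sweep}\\
$G,\ H$ & Graph of all profiles, and its version on contact vertices & \ref{sec:sweep}, \ref{sec:fast}
\end{tabular}
\end{center}

\end{document}
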